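\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ep}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{Global wellposedness of the 3-D anisotropic Navier-Stokes equations under an isotropic smallness condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the 3-D incompressible Navier-Stokes equations with horizontal viscosity $\nu_h>0$ and vertical viscosity $0\le\nu_3\le\nu_h$. For each $\theta\in(0,1)$ we give a fixed, horizontally oscillating field $v_0$, arbitrarily small in a critical space, with the following property. The datum $v_0+a_0$ generates a unique global solution whenever $a_0$ is smooth, is supported in the unit ball and satisfies
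$$\|a_0\|_{B^{-1}_{\infty,\infty}}^{1-\theta}\|a_0\|_{L^\infty}^{\theta}\le c\nu_h .$$
The Besov norm is the isotropic one, and $c$ does not depend on $\nu_3$. Near $v_0$, the small data theory of the classical Navier-Stokes equations therefore survives without vertical viscosity, up to an arbitrarily small power. In particular, $a_0$ may oscillate at frequency $\lambda$ in the direction where there is no viscosity, with amplitude $\lambda^\alpha$ and $\alpha$ arbitrarily close to $1$.
\end{abstract}

\section{Introduction}

\subsection{The anisotropic system and oscillating data}

This paper concerns the system (\textit{ANS}),
\begin{equation}\label{ANS}
\left\{\begin{array}{l}
\partial_tu+u\cdot\nabla u-\nu_h\Delta_hu-\nu_3\partial_3^2u=-\nabla P,\\
\dv u=0,\\
u|_{t=0}=u_0,
\end{array}\right.
\end{equation}
on $\R^3$, where $x=(x_h,x_3)$, $u=(u^h,u^3)$, $\Delta_h=\partial_1^2+\partial_2^2$, $\nu_h>0$ and $0\le\nu_3\le\nu_h$. It models geophysical flows, whose vertical eddy viscosity is much smaller than the horizontal one.

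When $\nu_3=\nu_h$, global solutions exist for data which are small in $\dot B^{-1+3/p}_{p,\infty}$, $p<\infty$ (Cannone, Meyer and Planchon \cite{CMP}), or in $BMO^{-1}$ (Koch and Tataru \cite{KT}). These norms have negative index. A large field is small for them if it oscillates fast enough, in any direction.

The theory for $\nu_3=0$ began with Chemin, Desjardins, Gallagher and Grenier \cite{CDGG} and Iftimie \cite{I}, who worked in $L^2(\R^2;H^s(\R))$, $s>\frac12$. Paicu \cite{P} reached the critical space $B^{0,\frac12}$. Chemin and Zhang \cite{CZ} introduced a negative horizontal index with the space $B_4^{-\frac12,\frac12}$. Zhang and Fang \cite{ZF} treated the whole scale $B_p^{-1+\frac2p,\frac12}$, $p<\infty$, under an additional nonlinear smallness condition. Their theorem covers the data
\begin{equation}\label{hor}
\lambda^{\alpha}\sin(\lambda x_1)\,(0,-\partial_3\phi,\partial_2\phi),\qquad\alpha<1,\quad\lambda\gg1,
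\end{equation}
for suitable profiles $\phi$. For horizontal oscillations this is the same range of amplitudes as in the isotropic case. Later works allow a large vertical component \cite{PZ}, or large data whose vertical derivative is small \cite{LPZ,GY}.

In all these results, either $u_0^h$ or $\partial_3u_0$ is small in a norm containing at least half a vertical derivative. Vertical oscillations make such norms larger. Consider
\begin{equation}\label{ver}
a_0^\lambda=\lambda^{\alpha}\sin(\lambda x_3)\,(-\partial_2\phi,\partial_1\phi,0),\qquad0\le\alpha<1,
\end{equation}
where $\phi\neq0$ is smooth and supported in the unit ball. Its norm in $B_p^{-1+\frac2p,\frac12}$ is of order $\lambda^{\alpha+\frac12}$. The linear evolution does not help, since $e^{t\Delta_h}a_0^\lambda$ has size $\lambda^\alpha$ in every $L^q$ for $0\le t\le1$. To our knowledge, no global existence result for $\nu_3=0$ admits oscillations of this kind, even for $\alpha=0$.

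We show that they are admitted, in the full range $\alpha<1$, once a small fixed sum of fields of the type (\ref{hor}) is present in the datum. More generally, near this small sum it suffices to have smallness in an isotropic sense.

\subsection{Statement of the results}

Fix $\psi\in C_c^\infty(\R^3)$ with $\psi=x_2$ on $B(0,3)$, and put $\Psi=(0,-\partial_3\psi,\partial_2\psi)$. Then $\dv\Psi=0$, and $\Psi=e_3$ on $B(0,3)$. Let $\K_\infty=\{100^j;\ j\ge1\}$.

\begin{defn}
Let $0<\beta\le\frac1{20}$, $0<\kappa\le1$ and $\K\subset\K_\infty$. We set
$$V(t,x_1)=\kappa\sum_{k\in\K}k^{1-\beta}e^{-k^2t}\sin(kx_1),\qquad v(t,x)=\nu_hV(\nu_ht,x_1)\Psi(x),$$
and $v_0=v|_{t=0}$. These fields are divergence free and compactly supported.
\end{defn}

\begin{defn}
Let $H^{0,1}=\{a\in L^2;\ \partial_3a\in L^2\}$. We write $E$ for the space of divergence free fields $a$ such that
$$a\in L^\infty(0,T;H^{0,1}),\qquad\nabla_ha\in L^2(0,T;H^{0,1})\qquad\text{for all }T<\infty.$$
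\end{defn}

Below, $B^{-1}_{\infty,\infty}$ is the usual isotropic, inhomogeneous Besov space. It contains $BMO^{-1}$. Our main result is the following.

\begin{thm}\label{T1}
Let $\theta\in(0,1)$, $\beta=\theta/40$ and $\K=\K_\infty$. There is $\kappa_0>0$ such that, for every $\kappa\in(0,\kappa_0]$, there is $c>0$ with the following property. Let $0\le\nu_3\le\nu_h$, and let $a_0\in C_c^\infty(B(0,1))$ be divergence free, with
\begin{equation}\label{small}
\|a_0\|_{B^{-1}_{\infty,\infty}}^{1-\theta}\|a_0\|_{L^\infty}^\theta\le c\nu_h .
\end{equation}
Then (\ref{ANS}) with $u_0=v_0+a_0$ has a unique global solution in $v+E$. This solution is bounded on $[t,T]\times\R^3$ for all $0<t<T<\infty$.
\end{thm}

The change of unknown $u\mapsto\nu_h^{-1}u(\nu_h^{-1}t,x)$ reduces the problem to $\nu_h=1$. We assume this from now on, and write $\nu=\nu_3\in[0,1]$. Theorem \ref{T1} follows from a more precise statement, which also shows that a given $a_0$ needs only finitely many frequencies of $v_0$.

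\begin{thm}\label{T2}
Let $N\ge1$ and $\beta=1/(20N)$. There is $\kappa_0>0$ such that, for every $\kappa\in(0,\kappa_0]$, there are $\ep_0,C>0$ with the following property. Let $0<\ep\le\ep_0$, let $a_0\in C_c^\infty(B(0,1))$ be divergence free, and assume that
\begin{equation}\label{H}
\|a_0\|_{B^{-1}_{\infty,\infty}}\le\ep^2,\qquad\|a_0\|_{L^\infty}\le\ep^{-N},\qquad\K\supset\K_\infty\cap[\ep^{-\frac12},\ep^{-3N}].
\end{equation}
Then the conclusions of Theorem \ref{T1} hold for every $\nu\in[0,1]$. Moreover,
\begin{equation}\label{decay}
\|u(t)-v(t)\|_{L^2\cap L^4}\le
\begin{cases}C\big(\ep t^{-\frac12-\beta}+t^{\frac\beta2}\big),&0<t\le\ep,\\ C_N\kappa,&t\ge\ep.\end{cases}
\end{equation}
\end{thm}

To deduce Theorem \ref{T1}, take $N=2/\theta$ and $\ep^2=\|a_0\|_{B^{-1}_{\infty,\infty}}$ (any small $\ep$ will do if $a_0=0$). Since $\|a_0\|_{B^{-1}_{\infty,\infty}}\le C\|a_0\|_{L^\infty}$, condition (\ref{small}) gives $\ep^2\le Cc$ and $\|a_0\|_{L^\infty}\le\ep^{-N}$.

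The fields (\ref{ver}) satisfy $\|a_0^\lambda\|_{B^{-1}_{\infty,\infty}}\le C\lambda^{\alpha-1}$ and $\|a_0^\lambda\|_{L^\infty}\le C\lambda^\alpha$. We thus obtain the vertical counterpart of (\ref{hor}).

\begin{cor}
Let $\alpha<1-\theta$, and let $v_0$ be as in Theorem \ref{T1}. If $\lambda$ is large enough, then $v_0+a_0^\lambda$ generates a unique global solution for every $\nu_3\in[0,\nu_h]$.
\end{cor}

\begin{rem}
The field $v_0$ is small in the sense of \cite{ZF}. As computed there for (\ref{hor}), the norm of $\sin(kx_1)\Psi$ in $B_p^{-1+\frac2p,\frac12}$ is $O(k^{-1+\frac2p})$. Hence $v_0$ has norm $O(\kappa)$ in this space when $p>2/\beta$. If $\K$ is the finite set in (\ref{H}), then $v_0$ is smooth, and its norm tends to $0$ with $\ep$. We also have $\int_0^\infty\|\nabla v\|_{L^\infty}dt\le C\kappa$. So the flow of $v$ stays close to the identity in $C^1$, and does not mix the fluid.
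\end{rem}

\begin{rem}
The energy of $a_0^\lambda$ is of order $\lambda^{2\alpha}$. By (\ref{decay}), the energy of $u-v$ is at most $C\ep^\beta$ at time $\ep$, even if $\nu_3=0$. This decay is produced by the convection term, and is absent from the linear flow $e^{t\Delta_h}$.
\end{rem}

\begin{rem}
The results fall short of a full analogue of \cite{KT}. The exponent $\theta$ is positive, so (\ref{small}) is slightly subcritical. The field $a_0$ is localized. Most importantly, the proof needs $\kappa\neq0$, and we do not know whether Theorem \ref{T1} holds with $v_0=0$.
\end{rem}

\subsection{Plan of the proof}

At times $t\simeq k^{-2}$, and on $B(0,3)$, the field $v$ is a vertical shear flow with wavelength $k^{-1}$. It displaces the fluid by a distance of order $k^{-1-\beta}$. This tilts every vertical oscillation of frequency much larger than $k^{1+\beta}$, and the horizontal viscosity then damps it. A true vertical viscosity would damp the frequencies larger than $k$. The loss $k^\beta$ is the origin of $\theta$.

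The difficulty is that $a=u-v$ is large, and has no vertical regularity with useful bounds. We therefore work in Lebesgue spaces, and Section \ref{S2} gives the estimates that we need in them. In Section \ref{S3} we prove (\ref{decay}) for $\nu>0$, with constants independent of $\nu$, by a finite induction on time scales. The inductive step is proved in Section \ref{S5}. It relies on the averaging lemma of Section \ref{S4}, which treats the transport by $a$ as a source term. In Section \ref{S6} we recover one vertical derivative, reach $\nu=0$ and prove uniqueness.

Several ideas come from earlier work. The transfer of regularity by a shear is the mechanism of H\"ormander's theorem \cite{H}. Lemma \ref{Lav} is in the spirit of Bouchut \cite{B}, and its proof uses a cross term as in Villani \cite{V}. Enhanced dissipation by shear flows is studied in \cite{BC}, and by rough shear flows of Weierstrass type in \cite{W,CCW}. Shear has been used to compensate for partial dissipation in \cite{DWZ}. Large imposed flows are known to suppress blow-up in chemotaxis \cite{KX}, whereas our flow is small and is part of the datum. Deriving regularity from $L^q$ bounds under partial dissipation follows the strategy of Cao and Wu \cite{CW} and Cao, Li and Titi \cite{CLT}. The corrector of Section \ref{S6} is reminiscent of Zvonkin's transformation \cite{Z}.

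\section{Estimates in Lebesgue spaces}\label{S2}

Until the end of Section \ref{S6}, where we pass to the limit, we assume that $0<\nu\le1$ and that $\K$ is finite. Then $u_0\in C_c^\infty$, and (\ref{ANS}) has a maximal solution on $[0,T^*)$, continuous with values in every $H^m$. By Serrin's criterion, $T^*=\infty$ if $u$ stays bounded in $L^4$. The usual $H^1$ proof of this criterion applies to every $\nu>0$.

\medskip\noindent\textit{Notations.} We put $\nabla_\nu=(\partial_1,\partial_2,\sqrt\nu\partial_3)$, $\Delta_\nu=\nabla_\nu\cdot\nabla_\nu$ and $R_{ij}=(-\Delta)^{-1}\partial_i\partial_j$. We write $\mathbb P$ for the Leray projector and $\|\cdot\|_q$ for the norm of $L^q(\R^3)$. The indices $h$ and $v$ in mixed norms refer to $x_h$ and $x_3$. Constants may depend on $\beta$, on $\psi$ and on the Lebesgue exponents. They never depend on $\nu$ or $\K$.

\medskip
Let $\gamma(t)=\|V(t)\|_\infty+\|V(t)\|^2_\infty+\|\partial_1V(t)\|_\infty$. Summing the lacunary series gives
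\begin{equation}\label{gam}
\|V(t)\|_\infty\le Ct^{-\frac12+\frac\beta2},\qquad\gamma(t)\le C\kappa t^{-1+\frac\beta2}e^{-t},\qquad\int_0^t\gamma\le C\kappa\min(t^{\frac\beta2},1).
\end{equation}
Since $\Psi^1=0$, we have
$$r:=\partial_tv+v\cdot\nabla v-\Delta_\nu v=V^2\Psi\cdot\nabla\Psi-2\partial_1V\partial_1\Psi-V\Delta_\nu\Psi,$$
so that $\|\nabla v\|_\infty+\|r\|_q\le C\gamma$. The field $a=u-v$ solves
\begin{equation}\label{eqa}
\partial_ta+\mathbb P(v\cdot\nabla a+a\cdot\nabla v)-\Delta_\nu a=-\mathbb P(\dv(a\otimes a)+r),\qquad a|_{t=0}=a_0 .
\end{equation}
In particular,
\begin{equation}\label{en}
\tfrac12\tfrac d{dt}\|a\|_2^2+\|\nabla_\nu a\|_2^2\le C\gamma(\|a\|_2^2+\|a\|_2).
\end{equation}

Put $p=\sum_{i,j}R_{ij}(a^ia^j)$. As $\dv(v\cdot\nabla a)=\dv(a\cdot\nabla v)$, equation (\ref{eqa}) reads
$$\partial_ta+u\cdot\nabla a-\Delta_\nu a=-\nabla p+f,\qquad f=(\Id-2\mathbb P)(a\cdot\nabla v)-\mathbb Pr .$$
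From $R_{11}+R_{22}+R_{33}=-\Id$ we get
$$\partial_3\big((a^3)^2+p\big)=\sum_{j\le2}\partial_j\Big(\sum_{i\le2}R_{i3}(a^ia^j)+2R_{33}(a^ja^3)-R_{j3}\big((a^3)^2\big)\Big).$$
Thus $a\cdot\nabla a^3+\partial_3p$ is a horizontal divergence. With $U_1=U_2=u$ and $U_3=v$, we arrive at
\begin{equation}\label{comp}
\partial_ta^i+U_i\cdot\nabla a^i-\Delta_\nu a^i=\dv_hF^i+f^i,\qquad\|f\|_q\le C\gamma(\|a\|_q+1).
\end{equation}
Here $F=F'+F''$, where
\begin{itemize}
\item $F'$ is a linear combination of terms $R_{ln}(a^ia^j)$ with $l,i,j\le2$;
\item $F''$ is a linear combination of terms $a^3a^j$ and $R_{ln}(a^3a^j)$.
\end{itemize}

We denote by $\mathcal P_i(t,s)$ the propagator of $\partial_t+U_i\cdot\nabla-\Delta_\nu$. It is a contraction of every $L^q$, $1\le q\le\infty$.

\begin{lem}\label{Llin}
Let $2\le q<\infty$. If $(\partial_t+U_i\cdot\nabla-\Delta_\nu)g=\nabla_\nu\cdot G+g_0$ on $[s,t]$, then
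$$\|g(t)-\mathcal P_i(t,s)g(s)\|_q\le C\|G\|_{L^2(s,t;L^q)}+\|g_0\|_{L^1(s,t;L^q)} .$$
\end{lem}
\noindent\textbf{Proof.} Duhamel's formula deals with $g(s)$ and $g_0$. When both vanish, testing with $|g|^{q-2}g$ gives $\frac d{dt}\|g\|_q^2\le C\|G\|_q^2$. \hfill$\square$\medskip

For $q\ge4$, set
$$X_q=\int\big(|a^h|^q+|a^3|^q\big)dx,\qquad D_q=\int\big(|a^h|^{q-2}|\nabla_ha^h|^2+|a^3|^{q-2}|\nabla_ha^3|^2\big)dx .$$
The field $g=|a^h|^{\frac q2-1}a^h$ satisfies $\|\nabla_hg\|_2^2\le CD_q$. Moreover $a^h$ and $a^h\otimes a^h$ are H\"older functions of $g$, with exponents $2/q$ and $4/q$. If $\delta_y$ denotes the difference in the horizontal direction $y\in\R^2$, it follows that
\begin{equation}\label{mod}
\|\delta_ya^h\|_q^q+\|\delta_y(a^h\otimes a^h)\|_{q/2}^{q/2}\le C|y|^2D_q .
\end{equation}

\begin{lem}\label{Lq}
Let $q\ge4$, $q\le s\le\frac43q$ and $\Gamma_q=\gamma\,(X_q+X_q^{1-\frac1q})$. Then
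\begin{align}
X_q'+cD_q&\le CX_q^{\frac{q-1}{q-3}}+C\Gamma_q,\label{q1}\\
X_4'+cD_4&\le C\|\nabla_ha\|_2^2X_4^2+C\Gamma_4,\label{q2}\\
X_s'+cD_s&\le C(X_q+D_q)^{\frac4q}X_s^{1-\frac2s}+C(X_4D_4)^{\frac12}X_s+C\Gamma_s .\label{q3}
\end{align}
\end{lem}
\noindent\textbf{Proof.} Test (\ref{comp}) with $|a^h|^{q-2}a^h$ and $|a^3|^{q-2}a^3$, and integrate by parts in $x_h$. This gives
\begin{equation}\label{q0}
X_q'+cD_q\le C\|F'\|_q^2X_q^{1-\frac2q}+C\int|F''|^2|a|^{q-2}dx+C\Gamma_q .
\end{equation}

Let $\dot\Delta_j$ be the isotropic dyadic blocks. For $l\le2$, the symbol of $\dot\Delta_jR_{ln}$ vanishes on $\{\xi_h=0\}$, so its kernel has mean zero on every horizontal plane. By (\ref{mod}),
$$\|\dot\Delta_jF'\|_{q/2}\le C\min\big(X_q^{2/q},\,2^{-4j/q}D_q^{2/q}\big).$$
Bernstein's inequality and summation in $j$ yield
\begin{equation}\label{F1}
\|F'\|_q\le CX_q^{\frac1{2q}}D_q^{\frac3{2q}},\qquad\|F'\|_s\le C(X_q+D_q)^{\frac2q}.
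\end{equation}

Next let $m\ge4$ and $W_m=\|a^3\|_{L^\infty_v(L^m_h)}$. Define $\rho$ and $b$ by $\frac2m+\frac q\rho=1$ and $\frac1b=\frac1m+\frac1\rho$. The operators $R_{ln}$ are bounded on $L^q_v(L^b_h)$, as on all mixed Lebesgue spaces with exponents in $(1,\infty)$ (see \cite{L}). We use this fact, H\"older's inequality, and the planar Gagliardo-Nirenberg inequality for $|a^h|^{q/2}$ and $|a^3|^{q/2}$. We find
\begin{equation}\label{F2}
\int|F''|^2|a|^{q-2}dx\le CW_m^2\|a\|^q_{L^q_v(L^\rho_h)}\le CW_m^2X_q^{1-\frac2m}D_q^{\frac2m}.
\end{equation}
Since $\dv a=0$,
$$\partial_3\int_{\R^2}|a^3|^qdx_h=q(q-1)\int_{\R^2}|a^3|^{q-2}a^h\cdot\nabla_ha^3\,dx_h,$$
and therefore
\begin{equation}\label{W}
W_q^q\le C(X_qD_q)^{\frac12}.
\end{equation}

With $m=q$, the first two terms on the right of (\ref{q0}) are at most $CX_q^{1-\frac1q}D_q^{\frac3q}$. Young's inequality gives (\ref{q1}). To get (\ref{q3}), write (\ref{q0}) and (\ref{F2}) with the exponent $s$ and $m=4$, and use (\ref{F1}) and (\ref{W}).

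For (\ref{q2}), the trace inequality gives $W_4\le C\|\nabla a^3\|_2\le C\|\nabla_ha\|_2$. Combined with (\ref{W}), this shows that
$$W_4^2\le C\|\nabla_ha\|_2^{\frac23}(X_4D_4)^{\frac16}.$$
Since $\partial_iR_{ln}=R_{in}\partial_l$, we have $\|\nabla F'\|_b\le C\||a^h||\nabla_ha^h|\|_b$ for $1<b<\infty$. By Sobolev's inequality,
$$\|F'\|_4\le\|F'\|_{12/5}^{\frac13}\|F'\|_6^{\frac23}\le C\big(X_4^{\frac14}\|\nabla_ha\|_2\big)^{\frac13}D_4^{\frac13}.$$
For $q=4$, the two terms of (\ref{q0}) are thus at most $C\|\nabla_ha\|_2^{\frac23}X_4^{\frac23}D_4^{\frac23}$, and (\ref{q2}) follows. \hfill$\square$\medskip

The next corollary follows from (\ref{gam}), (\ref{en}) and Lemma \ref{Lq} by Gronwall's inequality. Part (iii) uses (\ref{q1}) with $q=4$, and then (\ref{q3}) inductively.

\begin{cor}\label{Cq}
The following statements hold for times less than $T^*$.

(i) Let $q\ge4$ and $A\ge1$. If $\|a(s)\|_{L^2\cap L^q}\le A$, then $\|a(t)\|_{L^2\cap L^q}\le CA$ for $0\le t-s\le cA^{-\frac{2q}{q-3}}$.

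(ii) There is $\kappa_0=\kappa_0(\beta)$ such that, if $\kappa\le\kappa_0$ and $\|a(s)\|_{L^2\cap L^4}\le\kappa$, then $\|a(t)\|_{L^2\cap L^4}\le C\kappa$ for all $t\ge s$.

(iii) If $\|a\|_4\le A$ on $[0,T]$, then $\sup_{[0,T]}X_q+\int_0^TD_q\le C(q,A,T,a_0)$ for every $q\ge4$.
\end{cor}

\section{Global existence with bounds independent of $\nu_3$}\label{S3}

From now on we fix $N$, $\beta=1/(20N)$ and $\kappa\le\kappa_0$, and we assume (\ref{H}). Constants may now depend on $\kappa$, but not on $\ep$ or $a_0$ until Section \ref{S6}.

\begin{thm}\label{T3}
If $\ep_0$ is small enough, then $T^*=\infty$ and (\ref{decay}) holds.
\end{thm}

Set
$$m(t)=\ep t^{-\frac12-\beta}+t^{\frac\beta2},\qquad T_0=\ep^{4N}.$$
For $Q\ge9$ and small $\ep$, Corollary \ref{Cq}(i) gives
\begin{equation}\label{init}
\|a(t)\|_{L^2\cap L^Q}\le C\ep^{-N}\le C\min\big(m(t),t^{-\frac14}\big),\qquad0<t\le T_0,\quad t<T^*.
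\end{equation}
The proof of Theorem \ref{T3} rests on the following proposition, whose proof is postponed to Section \ref{S5}. It turns a crude bound in $L^Q$ into decay in $L^q$, for $q$ much smaller than $Q$.

\begin{prop}\label{P}
Let $2\le q<\infty$, $Q\ge20q/\beta$ and $A\ge1$. There are $\ep_1$ and $C$, depending on these numbers, with the following property. If $\ep\le\ep_1$, $T\le\ep$, $T<T^*$ and
\begin{equation}\label{crude}
\|a(t)\|_{L^2\cap L^Q}\le At^{-\frac12+3\beta},\qquad0<t\le T,
\end{equation}
then $\|a(t)\|_q\le Cm(t)$ for $0<t\le T$.
\end{prop}

\noindent\textbf{Proof of Theorem \ref{T3}.} Let $n$ be the least integer with $4N(1-\beta)^n\le1$. Put $T_{i+1}=\min(T_i^{1-\beta},\ep)$, so that $T_n=\ep$. Put $q_n=80/\beta$ and $q_i=20q_{i+1}/\beta$. The numbers $n$ and $q_i$ depend only on $N$. We claim that there are constants $A_i$ such that
\begin{equation}\label{ind}
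\|a(t)\|_{L^2\cap L^{q_i}}\le A_it^{-\frac12+3\beta},\qquad0<t\le T_i,\quad t<T^*.
\end{equation}
For $t\le T_0$, and in particular for $i=0$, this follows from (\ref{init}).

Assume (\ref{ind}) for some $i<n$, and let $q=q_{i+1}$. If $t\ge T_0$, then $\ep\le t^{5\beta}$. Proposition \ref{P}, applied with the exponents $2$ and $q$, therefore gives
$$\|a(t)\|_{L^2\cap L^q}\le Cm(t)\le Ct^{-\frac12+4\beta},\qquad T_0\le t\le T_i .$$
Since $(1-\beta)(-\frac12+3\beta)\le-\frac12+4\beta$, we obtain
$$\|a(T_i)\|_{L^2\cap L^q}\le CT_{i+1}^{-\frac12+3\beta}$$
if $T_i<T^*$. By Corollary \ref{Cq}(i), this bound persists, up to a constant factor, for a time $cT_{i+1}^{(1-6\beta)q/(q-3)}$. The exponent is less than $1$, because $6\beta q>3$. So this time exceeds $T_{i+1}$ when $\ep$ is small, and (\ref{ind}) holds for $i+1$.

By (\ref{init}) and (\ref{ind}) with $i=n$, the field $a$ is bounded in $L^4$ on $[0,\ep]\cap[0,T^*)$. Hence $T^*>\ep$. A last application of Proposition \ref{P}, with $q=2$ and $q=4$, gives the first line of (\ref{decay}). In particular $\|a(\ep)\|_{L^2\cap L^4}\le C\ep^{\beta/2}\le\kappa$. Corollary \ref{Cq}(ii) gives the second line of (\ref{decay}), and thus $T^*=\infty$. \hfill$\square$

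\section{An averaging lemma}\label{S4}

The next lemma allows a source term with a full vertical derivative. This is what permits us to ignore the vertical roughness of $a$. Primes denote derivatives in $x_1$.

\begin{lem}\label{Lav}
Let $W(t,x_1)$ be smooth and bounded on $[1,2]\times\R$, with
$$|W'|+|W''|+|W'''|+|\partial_tW'|\le C_0,\qquad(W')^2+(W'')^2\ge C_0^{-1}.$$
Let $\sigma>0$ and $0<\eta\le1$, and let $g$ solve
$$\partial_tg+W\partial_3g-\Delta_\sigma g=g_0+\dv G\qquad\text{on }[1,2]\times\R^3.$$
Write $\|\cdot\|$ for the norm of $L^2([1,2]\times\R^3)$, and assume that the quantities
$$\sup_t\|g(t)\|_2,\quad\|\nabla_\sigma g\|,\quad\|g_0\|,\quad\|G^h\|,\quad\eta^{-1}\|G^3\|$$
are at most $1$. Then
$$\big\|1_{|D_3|\ge\eta^{-2}}\,g\big\|\le C\eta^{\frac14},$$
where $C$ depends only on $C_0$.
\end{lem}
\noindent\textbf{Proof.} We denote by a tilde the projection $1_{|D_3|\ge\eta^{-2}}$. It commutes with the equation. Let $H$ be a standard mollifier in $x_h$ at scale $\eta$, and put $\varphi=H\tilde g$ and $\Phi=\partial_3^{-1}\varphi$. Then
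$$\|\tilde g-\varphi\|\le C\eta,\qquad\|\partial_1\varphi\|\le1,\qquad\|\Phi(t)\|_2\le\eta^2,\qquad\|\partial_1\varphi(t)\|_2\le C\eta^{-1}.$$
Moreover $\partial_t\Phi+W\partial_3\Phi-\sigma\partial_3^2\Phi=R$, where
$$R=[W,H]\tilde g+H\tilde G^3+\partial_3^{-1}H\big(\tilde g_0+\dv_h(\tilde G^h+\nabla_h\tilde g)\big).$$
The commutator has norm $O(\eta)$, since $W$ is Lipschitz. The operator $\partial_3^{-1}H\nabla_h$ has norm $O(\eta)$ on the range of the projection. So $\|R\|\le C\eta$.

Consider $J(t)=\int W'\Phi\,\partial_1\varphi\,dx$, which satisfies $|J|\le C\eta$. We have
$$(\partial_t+W\partial_3-\sigma\partial_3^2)\partial_1\varphi=\partial_1\partial_3R-W'\partial_3\varphi .$$
Integrating by parts in $x_3$ and in $x_1$, we find
\begin{align*}
\frac{dJ}{dt}={}&\int(W')^2\varphi^2dx+\int\partial_tW'\,\Phi\,\partial_1\varphi\,dx+2\sigma\int W'\partial_3\varphi\,\partial_1\varphi\,dx\\
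&+\int R\,\big(W'\partial_1\varphi+\partial_1(W'\varphi)\big)dx .
\end{align*}
Since $\|\partial_1\varphi\|\le C\eta^{-1}\|\tilde g\|\le C\eta\|\partial_3g\|$, the time integral of the third term is at most $C\eta\sigma\|\partial_3g\|^2\le C\eta$. The time integrals of the second and fourth terms are also $O(\eta)$. Hence $\|W'\varphi\|^2\le C\eta$.

Finally,
$$\|W''\varphi\|^2=-\iint W'\big(W'''\varphi^2+2W''\varphi\,\partial_1\varphi\big)dx\,dt\le C\|W'\varphi\|\le C\eta^{\frac12}.$$
The lower bound on $(W')^2+(W'')^2$ gives $\|\varphi\|\le C\eta^{\frac14}$, and the lemma follows. \hfill$\square$\medskip

For $k\in\K$ we put
$$\tau=k^{-2},\qquad I=[\tau,2\tau],\qquad\ell=\tau^{\frac12+\beta}.$$
We write $\|\cdot\|_{q,I}$ for the $L^q$ norm on $I\times\R^3$ with respect to $\tau^{-1}dt\,dx$. Let $S_\ell=\vartheta(\ell D)$, where $\vartheta\in C_c^\infty(\R^3)$ is even, $0\le\vartheta\le1$, and $\vartheta=1$ on the unit ball.

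\begin{cor}\label{Cav}
Let $\partial_tg+V\partial_3g-\Delta_\nu g=g_0+\dv G$ on $I\times\R^3$, with
$$\sup_I\|g\|_2+\tau^{\frac12}\|\nabla_\nu g\|_{2,I}+\tau\|g_0\|_{2,I}+\tau^{\frac12-2\beta}\|G\|_{2,I}\le B .$$
Then $\|(\Id-S_\ell)g\|_{2,I}\le C\tau^{\frac\beta{16}}B$.
\end{cor}
\noindent\textbf{Proof.} We may assume that $\tau$ is small. Let $\mu=\kappa k^{1-\beta}$, and measure $t$, $x_h$ and $x_3$ in the units $\tau$, $k^{-1}$ and $\mu\tau$. The equation becomes that of Lemma \ref{Lav}, with $\sigma=\nu/(\mu^2\tau)$, with the sources $\tau g_0$, $G^h/k$ and $G^3/\mu$, and with
$$W(t,x_1)=\sum_{k'\in\K}\Big(\frac{k'}k\Big)^{1-\beta}e^{-(k'/k)^2t}\sin\Big(\frac{k'}kx_1\Big).$$
The term $k'=k$ is $e^{-t}\sin x_1$. The other terms contribute less than $10^{-2}$ to $|W'|+|W''|$ on $[1,2]$. So the assumptions on $W$ hold with an absolute constant $C_0$.

Take $\eta^2=2\ell/(\mu\tau)=2\kappa^{-1}\tau^{\frac\beta2}$. Then $\mu^{-1}\|G^3\|_{2,I}\le\kappa^{-1}\tau^{\frac{3\beta}2}B\le\eta B$, and Lemma \ref{Lav} gives
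$$\|1_{|D_3|\ge1/(2\ell)}\,g\|_{2,I}\le C\tau^{\frac\beta{16}}B .$$
The frequencies $|\xi_h|\ge1/(2\ell)$ contribute at most $2\ell\|\nabla_hg\|_{2,I}\le2\tau^\beta B$. \hfill$\square$

\section{Proof of Proposition \ref{P}}\label{S5}

Let
$$K=\sup_{0<t\le T}\frac{\|a(t)\|_q}{m(t)},$$
which is finite. We shall prove that $K\le C+C\ep^{\frac\beta{8q}}K$. By (\ref{init}), it is enough to consider the times $t\in[T_0,T]$.

For such a time, choose $k\in\K_\infty$ with $2\tau\le t<2\cdot10^4\tau$, where $\tau=k^{-2}$. Then $\ep^{-\frac12}\le k\le\ep^{-3N}$ if $\ep$ is small, so $k\in\K$. The values of $m$ on $[\tau,t]$ are all comparable. We define $I$ and $\ell$ as in Section \ref{S4}. We also fix $\chi\in C_c^\infty(B(0,3))$ with $\chi=1$ on $B(0,1)$, and put $\omega=1-\chi$.

\medskip\noindent\textit{Step 1. Large values of $a$ are negligible.} Let
$$L(s)=s^{-\frac12+2\beta},\qquad a^\sharp(s)=a(s)1_{\{|a(s)|>L(s)\}} .$$
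For $2\le\rho\le Q$, assumption (\ref{crude}) gives
$$\|a^\sharp(s)\|_\rho^\rho\le L(s)^{\rho-Q}\|a(s)\|_Q^Q\le CL(s)^\rho s^{\beta Q}.$$
Since $\beta Q\ge20q$, we get
\begin{equation}\label{sharp}
\|a^\sharp\|_q+\|a^\sharp\|_{2q}\le Cs^9,\qquad\|a^\sharp\|_4\le Cs^{4q},\qquad\|a\otimes a\|_q\le L\|a\|_q+Cs^{18}.
\end{equation}
Apply Lemma \ref{Llin} to (\ref{comp}), and use (\ref{gam}) and (\ref{sharp}). For $\tau\le s\le s'\le t$, this gives
\begin{equation}\label{prop}
\|a^i(s')-\mathcal P_i(s',s)a^i(s)\|_q\le C\big(1+K\tau^{\frac\beta2}\big)m(\tau).
\end{equation}

\medskip\noindent\textit{Step 2. The region away from the support of $a_0$.} We have $\omega a_0=0$ and
\begin{align*}
(\partial_t+U_i\cdot\nabla-\Delta_\nu)(\omega a^i)={}&\omega\dv_hF^i+\omega f^i+a^i(U_i\cdot\nabla\omega+\Delta_\nu\omega)\\
&-2\nabla_\nu\cdot(a^i\nabla_\nu\omega).
\end{align*}
We use Calder\'on's commutator theorem \cite{C}: if $\Lambda$ is a Fourier multiplier whose symbol is homogeneous of degree one and smooth outside the origin, then $\|[\omega,\Lambda]g\|_q\le C\|\nabla\omega\|_\infty\|g\|_q$.

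Applied to the map $a\otimes a\mapsto\dv_hF^i$, it gives $\omega\dv_hF^i=\dv_hG+g_0$, with
$$\|G\|_q\le C\|\omega a\otimes a\|_q\le CL\|\omega a\|_q+Cs^{18},\qquad\|g_0\|_q\le C\|a\|_{2q}^2 .$$
Applied to $(\Id-2\mathbb P)\dv$, and since $a\cdot\nabla v=\dv(a\otimes v)$, it gives
$$\|\omega f\|_q\le C\gamma(\|\omega a\|_q+1)+C\|V\|_\infty\|a\|_q .$$
By (\ref{crude}) and (\ref{gam}),
$$\int_0^s\Big(\|a\|_{2q}^2+(1+\|V\|_\infty)\|a\|_q\Big)+\|a\|_{L^2(0,s;L^q)}\le Cs^{3\beta}.$$
Let $e(s)=\sup_{[0,s]}\|\omega a\|_q$. Lemma \ref{Llin} now gives $e(s)\le Cs^{\frac\beta2}(e(s)+1)$. As $s\le\ep$ is small, we conclude that
\begin{equation}\label{out}
\|\omega a(s)\|_q\le Cs^{\frac\beta2}\le Cm(s).
\end{equation}

\medskip\noindent\textit{Step 3. Low frequencies.} Let $q'$ be the conjugate exponent of $q$. By (\ref{H}), the inhomogeneous dyadic blocks of $a_0$ satisfy
$$\sum_j2^{-j}\|\Delta_ja_0\|_\infty\le C\sum_j\min(\ep^2,2^{-j}\ep^{-N})\le C\ep .$$
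Since $a_0=\chi a_0$, we deduce that
\begin{equation}\label{dual}
|\langle a_0,\varphi\rangle|\le C\ep\|\chi\varphi\|_{W^{1,1}}\le C\ep\|\varphi\|_{W^{1,q'}} .
\end{equation}

Fix $s\in I$ and a test field $\varphi_0$ with $\|\varphi_0\|_{q'}\le1$. On $[0,s]$ we solve the backward problem
$$\partial_t\varphi+\mathbb P\Big(v\cdot\nabla\varphi-\sum_j\varphi^j\nabla v^j\Big)+\Delta_\nu\varphi=0,\qquad\varphi(s)=\mathbb PS_\ell\varphi_0 .$$
As $\dv(v\cdot\nabla\varphi)=\dv(\varphi\cdot\nabla v)$, the field $\partial_t\varphi+v\cdot\nabla\varphi+\Delta_\nu\varphi$ is bounded in $L^{q'}$ by $C\gamma\|\varphi\|_{q'}$. Taking the curl of the equation, we also get
$$(\partial_t+v\cdot\nabla+\Delta_\nu)\operatorname{curl}\varphi=\sum_j\big(\nabla\varphi^j\times\nabla v^j-\nabla v^j\times\partial_j\varphi\big).$$
We have $\|\nabla\varphi\|_{q'}\le C\|\operatorname{curl}\varphi\|_{q'}$, and $\gamma$ is integrable. Gronwall's inequality therefore gives
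$$\|\varphi\|_{q'}\le C,\qquad\|\nabla\varphi\|_{q'}\le C\ell^{-1}\qquad\text{on }[0,s].$$

By (\ref{eqa}), $\frac d{dt}\langle a,\varphi\rangle=\langle a\otimes a,\nabla\varphi\rangle-\langle r,\varphi\rangle$. With (\ref{dual}) and (\ref{sharp}), this yields
\begin{equation}\label{low}
\|S_\ell a(s)\|_q\le\frac C\ell\Big(\ep+K\int_0^sLm+s^{19}\Big)+Cs^{\frac\beta2}\le C\big(1+K\tau^\beta\big)m(\tau).
\end{equation}
For the last inequality we used $\int_0^sLm\le C\big(\ep\tau^\beta+\tau^{\frac12+\frac{5\beta}2}\big)$.

\medskip\noindent\textit{Step 4. High frequencies.} Fix $i$, and consider the linear operator
$$\mathcal A\zeta_0=(\Id-S_\ell)(\chi\zeta),\qquad\text{where }\zeta(s)=\mathcal P_i(s,\tau)\zeta_0\text{ for }s\in I.$$
There is $C_1$ such that $\|\mathcal A\zeta_0\|_{\rho,I}\le C_1\|\zeta_0\|_\rho$ for $1\le\rho\le\infty$.

On the support of $\chi$ we have $v=Ve_3$. So $g=\chi\zeta$ solves the equation of Corollary \ref{Cav}, with
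$$G=-\chi\zeta\,(U_i-v),\qquad g_0=\zeta\,U_i\cdot\nabla\chi-2\nabla_\nu\chi\cdot\nabla_\nu\zeta-\zeta\Delta_\nu\chi .$$
The field $U_i-v$ equals $a$ or $0$. Let $B=\|\zeta_0\|_2+\tau^{4q}\|\zeta_0\|_4$. The energy identity for $\zeta$ and (\ref{sharp}) give
$$\sup_I\|\zeta\|_2+\tau^{\frac12}\|\nabla_\nu\zeta\|_{2,I}\le CB,\qquad\sup_I\|a\zeta\|_2\le CL(\tau)B .$$
Thus Corollary \ref{Cav} applies, and
\begin{equation}\label{A2}
\|\mathcal A\zeta_0\|_{2,I}\le C\tau^{\frac\beta{16}}\big(\|\zeta_0\|_2+\tau^{4q}\|\zeta_0\|_4\big).
\end{equation}

We now interpolate as in the Marcinkiewicz theorem. Take $\zeta_0=(a-a^\sharp)^i(\tau)$, so that $|\zeta_0|\le L(\tau)$ and $\|\zeta_0\|_4^2\le C\tau^{-1}$. Split $\zeta_0$ at the level $\lambda>0$. By (\ref{A2}) and the $L^\infty$ bound for $\mathcal A$, the measure of $\{|\mathcal A\zeta_0|>2C_1\lambda\}$ is at most
$$C\lambda^{-2}\Big(\tau^{\frac\beta8}\|\zeta_01_{\{|\zeta_0|>\lambda\}}\|_2^2+\tau^{8q-1}\Big).$$
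This measure is zero for $\lambda\ge L(\tau)$. If $q>2$, integration against $\lambda^{q-1}d\lambda$ gives
$$\|\mathcal A\zeta_0\|_{q,I}^q\le C\tau^{\frac\beta8}\|\zeta_0\|_q^q+C\tau^{7q}.$$
If $q=2$, the same bound follows directly from (\ref{A2}). We add the contribution of $a^\sharp(\tau)$, estimated by (\ref{sharp}), and obtain
\begin{equation}\label{high}
\|\mathcal Aa^i(\tau)\|_{q,I}\le C\big(1+K\tau^{\frac\beta{8q}}\big)m(\tau).
\end{equation}

\medskip\noindent\textit{Step 5. Conclusion.} On $I$ we write
$$a^i=S_\ell a^i+(\Id-S_\ell)(\omega a^i)+(\Id-S_\ell)\Big(\chi\big(a^i-\mathcal P_i(\cdot,\tau)a^i(\tau)\big)\Big)+\mathcal Aa^i(\tau).$$
The four terms are estimated by (\ref{low}), (\ref{out}), (\ref{prop}) and (\ref{high}). Since $\tau\le\ep$, there is a time $s\in I$ at which
$$\|a(s)\|_q\le C\big(1+K\ep^{\frac\beta{8q}}\big)m(\tau).$$
Using (\ref{prop}) once more, between $s$ and $t$, we get the same bound for $\|a(t)\|_q$, with $m(t)$ in place of $m(\tau)$. Hence $K\le C+C\ep^{\frac\beta{8q}}K$. If $\ep$ is small, then $K\le2C$. \hfill$\square$

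\section{Vertical regularity and uniqueness}\label{S6}

It remains to bound $a$ in $E$, uniformly in $\nu$ and $\K$. We fix $T<\infty$. In this section constants may depend on $T$, $\ep$ and $a_0$. By (\ref{init}), Theorem \ref{T3} and Corollary \ref{Cq}(iii), for every $q\ge4$ we have
\begin{equation}\label{allq}
\sup_{[0,T]}\|a\|_{L^2\cap L^q}+\int_0^T\big(\|\nabla_ha\|_2^2+D_q\big)dt\le C_q .
\end{equation}

We first treat a short initial interval. There $v$ is not uniformly smooth in $x_1$, so we differentiate only in $x_2$ and $x_3$.

\begin{lem}\label{Lshort}
For every small enough $t_*>0$, independent of $\nu$ and $\K$, we have
$$\|a\|_{L^\infty(0,t_*;H^{0,1})}+\|\nabla_ha\|_{L^2(0,t_*;H^{0,1})}\le C,$$
and there is $t_1\in[t_*/2,t_*]$ such that $\|u(t_1)\|_\infty+\|\partial_3u(t_1)\|_2\le C(t_*)$.
\end{lem}
\noindent\textbf{Proof.} Let $\mathcal H$ be the space $H^3(\R^2)$ in the variables $(x_2,x_3)$. Put
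$$Y=\int\|a\|_{\mathcal H}^2dx_1,\qquad Y_1=\int\|\nabla_ha\|^2_{\mathcal H}dx_1 .$$
Then $\sup_{x_1}\|a\|_{\mathcal H}^2\le2(YY_1)^{\frac12}$. We perform the energy estimate for (\ref{eqa}) in $L^2(\R;\mathcal H)$.

Since $v^1=0$ and $V$ depends only on $(t,x_1)$, the terms containing $v$ and $r$ contribute at most $C\gamma(1+Y)$. For each $x_1$, the algebra property of $\mathcal H$ and the usual estimate for planar transport terms give
$$|(a^1\partial_1a,a)_{\mathcal H}|\le C\|a\|_{\mathcal H}^2\|\partial_1a\|_{\mathcal H},\qquad|(a^2\partial_2a+a^3\partial_3a,a)_{\mathcal H}|\le C\|a\|_{\mathcal H}^3 .$$
The integrals in $x_1$ of the right-hand sides are at most $C(YY_1)^{\frac34}$ and $CY^{\frac54}Y_1^{\frac14}$. Therefore
$$Y'+Y_1\le C\gamma(1+Y)+C(1+Y)^3,$$
and $Y+\int Y_1$ stays bounded for a short time. The last assertion follows from $\|a\|_\infty^2\le C(YY_1)^{\frac12}$. \hfill$\square$\medskip

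From here on, constants may depend on $t_*$ as well. On $[t_*/4,T]$ all derivatives of $v$ are bounded, so we can work with $u$ itself.

\begin{lem}\label{Linf}
We have $\|u\|_{L^\infty([t_1,T]\times\R^3)}\le C$.
\end{lem}
\noindent\textbf{Proof.} Let $\Omega=[t_*/2,T]\times\R^3$. Let $\Delta^h_k$ and $\Delta^v_l$, $k,l\ge0$, be the inhomogeneous horizontal and vertical dyadic blocks.

\medskip\noindent\textit{Step 1. The vertical velocity.} The computation which led to (\ref{comp}), applied to $u$, gives $(\partial_t-\Delta_\nu)u^3=\dv_h\bar F$. Here $\bar F$ is a singular integral of $u\otimes u$, so it is bounded in $L^\infty(t_*/4,T;L^q)$ for every finite $q\geq2$. We use Duhamel's formula from time $t_*/4$, and the maximal regularity of the heat equation. The latter is uniform in $\nu$, as one sees by rescaling $x_3$. We obtain
$$\|\nabla_hu^3\|_{L^{16}(\Omega)}\le C,\qquad\sup_{[t_*/2,T]}\|\Delta_k^hu^3\|_8\le C2^{-k}.$$
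Since $\partial_3u^3=-\dv_hu^h$, we also have $\|\Delta^h_k\Delta^v_lu^3\|_8\le C2^{k-l}$. By Bernstein's inequality,
$$\|u^3\|_{L^\infty(\Omega)}\le C\sum_{k,l}2^{\frac{2k+l}8}\min(2^{-k},2^{k-l})\le C .$$

\medskip\noindent\textit{Step 2. The pressure.} It is bounded in $L^\infty_t(L^8)$, and
$$-\Delta P=\dv_h\dv_h(u^h\otimes u^h)+2\partial_3(u^h\cdot\nabla_hu^3).$$
By Step 1, $u^h\cdot\nabla_hu^3$ is bounded in $L^8(\Omega)$. By (\ref{allq}), and (\ref{mod}) with $q=8$ and $q=16$,
$$\|\delta_y(u^h\otimes u^h)\|_{L^8(\Omega)}\le C|y|^{\frac14}.$$
Hence the blocks $P_{k,l}=\Delta_k^h\Delta_l^vP$ satisfy
\begin{equation}\label{Pkl}
\|P_{k,l}\|_{L^8(\Omega)}\le C\Big(2^{-\frac k4-2(l-k)_+}+2^{-\max(k,l)}\Big).
\end{equation}

Let $P^\sharp$ be the sum of the blocks with $k\ge1$ and $l\le2k$, and let $P^\flat=P-P^\sharp$. Write $\|\cdot\|_*$ for the norm of $L^8_t(L^8_h(L^\infty_v))$. Bernstein's inequality in $x_3$ gives
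$$\|\nabla_hP^\flat\|_*\le C\sum_{l\ge2k}2^{k+\frac l8}\big(2^{2k-2l}+2^{-l}\big)\le C .$$

\medskip\noindent\textit{Step 3. A comparison argument.} Let $t_0\in[t_1,T)$, and suppose that $\|u^h(t_0)\|_\infty\le M$ with $M$ large. We claim that
\begin{equation}\label{step}
\|u^h\|_\infty\le M+1\qquad\text{on }[t_0,t_0+c/M]\cap[t_0,T].
\end{equation}
The harmonic series diverges. So finitely many applications of (\ref{step}), starting from $t_1$, prove the lemma.

By continuity, it suffices to assume that $\|u^h\|_\infty\le M+1$ on $[t_0,t_0+d]$, with $d\le c/M$, and to improve this bound to $M+\frac12$. Fix a horizontal unit vector $e$, and let $\mathcal D=\partial_t+Me\cdot\nabla_h-\Delta_\nu$. Define the corrector $z$ by
$$\mathcal Dz=-e\cdot\nabla_hP^\sharp,\qquad z(t_0)=0 .$$
The semigroup of $\mathcal D$ has norm at most $Ce^{-c4^kt}$ on the $k$-th horizontal block, $k\ge1$, uniformly in $M$. By (\ref{Pkl}) and Bernstein's inequality,
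\begin{align*}
\|\nabla z\|_*&\le C\sum_{l\le2k}2^{(l-k)_++\frac l8}\|P_{k,l}\|_{L^8(\Omega)}\le C,\\
\|z\|_{L^\infty}&\le C\sum_k2^{\frac{3k}2}\min(d,4^{-k})\le Cd^{\frac14}.
\end{align*}

Put $B=\sqrt{5M}$ and
$$\bar f(t,x_h)=\sup_{x_3}\Big(|\nabla_hP^\flat|+\big(B+\|u^3\|_{L^\infty(\Omega)}\big)|\nabla z|\Big),$$
so that $\|\bar f\|_{L^8}\le CB$. We look for a function $Z(t,x_h)$ with
$$\mathcal DZ=B|\nabla_hZ|+\bar f,\qquad Z(t_0)=0 .$$
For the planar equation $\mathcal DZ=S$, the heat kernel bounds give
$$\|\nabla_hZ\|_{L^8}\le Cd^{\frac12}\|S\|_{L^8},\qquad\|Z\|_{L^\infty}\le Cd^{\frac34}\|S\|_{L^8}.$$
If $c$ is small, the contraction principle thus provides a solution $Z$, with $0\le Z\le Cd^{\frac34}B$. For large $M$ we have $|z|\le\frac14$ and $Z\le\frac14$.

Let $\zeta=e\cdot u^h-z-Z-M$. On the bounded set $\{\zeta>0\}$ we have $e\cdot u^h>M-1$. Consequently,
$$|u^h-Me|^2\le(M+1)^2-2M(M-1)+M^2\le B^2$$
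on this set. Since $Z$ does not depend on $x_3$, on the same set we get
\begin{align*}
(\partial_t+u\cdot\nabla-\Delta_\nu)\zeta={}&-e\cdot\nabla_hP^\flat-(u-Me)\cdot\nabla z\\
&-(u^h-Me)\cdot\nabla_hZ-B|\nabla_hZ|-\bar f\ \le\ 0 .
\end{align*}
We test this inequality with $\zeta_+$. As $\zeta(t_0)\le0$ and $\dv u=0$, we find $\zeta\le0$. Thus $e\cdot u^h\le M+\frac12$ for every $e$, and (\ref{step}) is proved. \hfill$\square$\medskip

\noindent\textbf{End of the proof of Theorem \ref{T2}.} Differentiating (\ref{ANS}) in $x_3$, we get
$$\frac12\frac d{dt}\|\partial_3u\|_2^2+\|\nabla_h\partial_3u\|_2^2\le-\int(\partial_3u^h\cdot\nabla_hu)\cdot\partial_3u\,dx+\int\dv_hu^h\,|\partial_3u|^2dx .$$
After an integration by parts in $x_h$, the right-hand side is at most
$$C\|u\|_\infty\|\partial_3u\|_2\|\nabla_h\partial_3u\|_2 .$$
Lemmas \ref{Lshort} and \ref{Linf} now show that $a$ and $\nabla_ha$ are bounded in $L^\infty(0,T;H^{0,1})$ and $L^2(0,T;H^{0,1})$ respectively, uniformly in $\nu$ and $\K$.

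\medskip\noindent\textit{Existence.} Let $\nu\in[0,1]$ be arbitrary, and let $\K$ be any set satisfying (\ref{H}), possibly infinite. For large $n$, consider the solutions $v_n+a_n$ associated with the viscosity $\max(\nu,1/n)$ and the set $\K\cap[0,n]$. The sequence $a_n$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. By (\ref{eqa}) and (\ref{gam}), $\partial_ta_n$ is bounded in $L^\rho(0,T;H^{-2})$ for some $\rho>1$.

By the Aubin-Lions lemma, a subsequence converges in $L^2_{loc}$, and weakly in $L^2$ at each time. Moreover $v_n\to v$ in $L^2(0,T;L^\infty)$ and $r_n\to r$ in $L^1(0,T;L^2)$. The limit $a$ belongs to $E$, solves (\ref{eqa}) and satisfies (\ref{decay}). Since $t_*$ can be taken arbitrarily small, $u=v+a$ is bounded on $[t,T]\times\R^3$ for every $t>0$.

\medskip\noindent\textit{Uniqueness.} Let $a$ and $\bar a$ be two solutions of (\ref{eqa}) in $E$, and let $w=\bar a-a$. Elements of $E$ belong to $L^2(0,T;H^1)\cap L^4((0,T)\times\R^3)$. So $\partial_tw\in L^2(0,T;H^{-1})+L^1(0,T;L^2)$, and the energy identity for $w$ is justified. It gives
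\begin{align*}
\frac12\frac d{dt}\|w\|_2^2+\|\nabla_hw\|_2^2\le{}&C\gamma\|w\|_2^2+\|\nabla_ha\|_{L^\infty_v(L^2_h)}\|w\|^2_{L^2_v(L^4_h)}\\
&+\|w^3\|_{L^\infty_v(L^2_h)}\|\partial_3a\|_{L^2_v(L^4_h)}\|w\|_{L^2_v(L^4_h)} .
\end{align*}
As $\dv w=0$, both $\|w\|^2_{L^2_v(L^4_h)}$ and $\|w^3\|^2_{L^\infty_v(L^2_h)}$ are at most $C\|w\|_2\|\nabla_hw\|_2$. Therefore
$$\frac d{dt}\|w\|_2^2\le C\big(\gamma+\|a\|_{H^{0,1}}^2+\|\nabla_ha\|^2_{H^{0,1}}\big)\|w\|_2^2,$$
and $w=0$ by Gronwall's inequality. This completes the proofs of Theorems \ref{T2} and \ref{T1}. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{BC} J. Bedrossian, M. Coti Zelati, Enhanced dissipation, hypoellipticity, and anomalous small noise inviscid limits in shear flows, Arch. Ration. Mech. Anal. 224 (2017), 1161--1204.
\bibitem{B} F. Bouchut, Hypoelliptic regularity in kinetic equations, J. Math. Pures Appl. 81 (2002), 1135--1159.
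\bibitem{C} A. P. Calder\'on, Commutators of singular integral operators, Proc. Nat. Acad. Sci. USA 53 (1965), 1092--1099.
\bibitem{CMP} M. Cannone, Y. Meyer, F. Planchon, Solutions auto-similaires des \'equations de Navier-Stokes, S\'eminaire \'Equations aux D\'eriv\'ees Partielles, \'Ecole Polytechnique, 1993--1994.
\bibitem{CLT} C. Cao, J. Li, E. S. Titi, Global well-posedness of the three-dimensional primitive equations with only horizontal viscosity and diffusion, Comm. Pure Appl. Math. 69 (2016), 1492--1531.
\bibitem{CW} C. Cao, J. Wu, Global regularity for the two-dimensional anisotropic Boussinesq equations with vertical dissipation, Arch. Ration. Mech. Anal. 208 (2013), 985--1004.
\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher, E. Grenier, Fluids with anisotropic viscosity, M2AN 34 (2000), 315--335.
\bibitem{CZ} J.-Y. Chemin, P. Zhang, On the global wellposedness to the 3-D incompressible anisotropic Navier-Stokes equations, Comm. Math. Phys. 272 (2007), 529--566.
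\bibitem{CCW} M. Colombo, M. Coti Zelati, K. Widmayer, Mixing and diffusion for rough shear flows, Ars Inveniendi Analytica (2021).
\bibitem{DWZ} W. Deng, J. Wu, P. Zhang, Stability of Couette flow for 2D Boussinesq system with vertical dissipation, J. Funct. Anal. 281 (2021), 109255.
\bibitem{GY} I. Gallagher, A. Yotopoulos, Large, global solutions to the three-dimensional Navier-Stokes equations without vertical viscosity, arXiv:2202.11536.
\bibitem{H} L. H\"ormander, Hypoelliptic second order differential equations, Acta Math. 119 (1967), 147--171.
\bibitem{I} D. Iftimie, A uniqueness result for the Navier-Stokes equations with vanishing vertical viscosity, SIAM J. Math. Anal. 33 (2002), 1483--1493.
\bibitem{KX} A. Kiselev, X. Xu, Suppression of chemotactic explosion by mixing, Arch. Ration. Mech. Anal. 222 (2016), 1077--1112.
\bibitem{KT} H. Koch, D. Tataru, Well-posedness for the Navier-Stokes equations, Adv. Math. 157 (2001), 22--35.
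\bibitem{LPZ} Y. Liu, M. Paicu, P. Zhang, Global well-posedness of 3-D anisotropic Navier-Stokes system with small unidirectional derivative, Arch. Ration. Mech. Anal. 238 (2020), 805--843.
\bibitem{L} P. I. Lizorkin, Multipliers of Fourier integrals and bounds of convolution in spaces with mixed norms. Applications, Math. USSR Izv. 4 (1970), 225--255.
\bibitem{P} M. Paicu, \'Equation anisotrope de Navier-Stokes dans des espaces critiques, Rev. Mat. Iberoamericana 21 (2005), 179--235.
\bibitem{PZ} M. Paicu, P. Zhang, Global solutions to the 3-D incompressible anisotropic Navier-Stokes system in the critical spaces, Comm. Math. Phys. 307 (2011), 713--759.
\bibitem{V} C. Villani, Hypocoercivity, Mem. Amer. Math. Soc. 202 (2009), no. 950.
\bibitem{W} D. Wei, Diffusion and mixing in fluid flow via the resolvent estimate, Sci. China Math. 64 (2021), 507--518.
\bibitem{ZF} T. Zhang, D. Fang, Global wellposed problem for the 3-D incompressible anisotropic Navier-Stokes equations, arXiv:0712.2652.
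\bibitem{Z} A. K. Zvonkin, A transformation of the phase space of a diffusion process that removes the drift, Math. USSR Sb. 22 (1974), 129--149.
\end{thebibliography}

\end{document}
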